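\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\usepackage[authoryear]{natbib}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\normal}{\mathcal{N}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\RS}{\mathsf{RS}}
\newcommand{\KL}{\mathsf{KL}}
\newcommand{\ii}{\mathfrak{i}}
\newcommand{\rmd}{\mathrm{d}}
\newcommand{\indi}{\mathbf{1}}

\title{\bf\Large A short proof of the limits of detection\\
in the spiked Wigner model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of a theorem of El Alaoui, Krzakala and Jordan: for
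every bounded, centered i.i.d.\ prior, the log-likelihood ratio of the spiked
Wigner model is asymptotically normal up to the reconstruction threshold. We
add the variables one at a time while lowering the coupling $\beta$, so that
$1/\beta$ grows by one at each step. Along this path the contribution of the
overlap cancels and never has to be computed. The error terms are controlled
by a sub-Gaussian bound on the overlap, which comes from a single application
of Kahane's inequality to a fractional moment. The same inequality shows that
the likelihood ratio degenerates above the threshold.
\end{abstract}

\section{Introduction}

Since the work of \citet{johnstone2001}, low-rank perturbations of random
matrices have served as test cases for principal component analysis in high
dimension. A perturbation separates an eigenvalue from the bulk only when its
strength exceeds a spectral threshold \citep{bbp2005}. For a rotationally
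invariant spike, the same threshold governs the likelihood ratio (LR) against
pure noise \citep{onatski2013}. A sparse spike, on the other hand, may be
detectable while the spectrum still shows no outlier
\citep{lesieur2015,banks2016,perry2018}.

This paper concerns the \emph{spiked Wigner model}
\begin{equation}\label{model}
Y=\sqrt{\frac{\lambda}{N}}\,x^*x^{*\top}+W .
\end{equation}
The matrix $W$ is symmetric, with independent entries $W_{ij}\sim\normal(0,1)$
for $i<j$ and $W_{ii}\sim\normal(0,\sigma^2)$. We allow
$\sigma\in(0,\infty]$, where $\sigma=\infty$ means that the diagonal is not
observed. The coordinates of $x^*\in\R^N$ are drawn independently from a prior
$P$. Throughout, $P$ \emph{is centered, has unit variance, and is supported in}
$[-B,B]$.

\citet*{ekj}, henceforth EKJ, proved that the log-LR has a Gaussian limit for
all $\lambda$ below an explicit \emph{reconstruction threshold} $\lambda_c$,
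and that it degenerates above. They first show that the overlap between the
spike and a posterior sample tends to zero, using two interpolation bounds and
three concentration inequalities. Two cavity computations then upgrade this to
bounds on the second and fourth moments. Further cavity computations show that
the rescaled squared overlap decouples from the log-LR, and identify its mean.

Our contribution is a shorter proof, in two steps.
\begin{enumerate}
\item Adding a variable to the system and increasing the coupling both change
the law of the log-LR through the same function of the overlap. We trade one
against the other so that this function cancels. This replaces the decoupling
argument.
\item We bound a fractional moment of the partition function at fixed overlap.
This gives sub-Gaussian tails on the correct scale at once, and replaces both
the concentration arguments and the moment computations.
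\end{enumerate}
Apart from elementary facts, the only result we quote is Nelson's
hypercontractive inequality. No lemma of EKJ is used, and neither is the
replica-symmetric formula for the free energy.

Section~\ref{s:setup} defines the threshold and Section~\ref{s:results} states
the results. Section~\ref{s:models} introduces the auxiliary models.
Section~\ref{s:proof} reduces the main theorem to a one-step recursion and an
overlap bound, which are proved in Sections~\ref{s:step} and~\ref{s:overlap}.

\section{The LR, the $\RS$ potential and the threshold}\label{s:setup}

\subsection{The LR}
Let $\P_\lambda$ be the law of the observations. The LR
$L=\rmd\P_\lambda/\rmd\P_0$ is
\[
L=\int\exp\bigg\{\sum_{i<j}\Big(\sqrt{\tfrac{\lambda}{N}}\,Y_{ij}x_ix_j
-\tfrac{\lambda}{2N}x_i^2x_j^2\Big)
+\frac1{\sigma^2}\sum_i\Big(\sqrt{\tfrac{\lambda}{N}}\,Y_{ii}x_i^2
-\tfrac{\lambda}{2N}x_i^4\Big)\bigg\}\,\rmd P^{\otimes N}(x),
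\]
where the second sum is absent if $\sigma=\infty$.

\subsection{The $\RS$ potential}
For $r\ge0$ let $y=\sqrt r\,X+z$, with $X\sim P$ and $z\sim\normal(0,1)$
independent. The density of $y$ with respect to $\normal(0,1)$, and the
corresponding Kullback--Leibler divergence, are
\[
p_r(u)=\int e^{\sqrt r\,ux-rx^2/2}\,\rmd P(x),\qquad \psi(r)=\E\log p_r(y).
\]
The replica-symmetric ($\RS$) potential is $\psi(\lambda q)-\lambda q^2/4$, and
we write
\[
\phi_\RS(\lambda)=\sup_{q\ge0}\Big\{\psi(\lambda q)-\frac{\lambda q^2}{4}\Big\}
\ \ge\ 0 .
\]
This is the limit of $N^{-1}D_\KL(\P_\lambda,\P_0)$ \citep[see][]{lm2019}, a
fact we will not need. We will use Gibbs' inequality: if $g>0$ and
$\E g(z)=1$, then
\begin{equation}\label{gibbs}
\E\log g(y)\le\psi(r).
\end{equation}
It follows from Jensen's inequality, because $\E[g(y)/p_r(y)]=\E g(z)=1$.

\subsection{The reconstruction threshold}
As in EKJ, set $\lambda_c=\sup\{\lambda>0:\phi_\RS(\lambda)=0\}$. The
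hypothesis $\lambda<\lambda_c$ will enter only through the next lemma.

\begin{lemma}\label{l:threshold}
If $0<\lambda<\lambda_c$, there is $\lambda'\in(\lambda,1]$ such that
$\psi(r)\le r^2/(4\lambda')$ for all $r\ge0$.
\end{lemma}
\begin{proof}
Choose $\lambda'>\lambda$ with $\phi_\RS(\lambda')=0$. Putting $r=\lambda'q$
gives the inequality. Now apply \eqref{gibbs} to the density of
$\normal(0,1+r)$ with respect to $\normal(0,1)$. Since $\E y^2=1+r$, we get
$\psi(r)\ge\frac12(r-\log(1+r))=r^2/4+O(r^3)$. Letting $r\to0$ shows that
$\lambda'\le1$.
\end{proof}

\section{Gaussian fluctuations below the threshold}\label{s:results}

For $\lambda<1$ define
\[
\mu=\frac14\big(-\log(1-\lambda)-\lambda\big)+\frac{\lambda}{2\sigma^2}.
\]
The main theorem of EKJ is the case $\sigma=\infty$ of the following statement.

\begin{theorem}\label{t:main}
Let $0<\lambda<\lambda_c$ and $\sigma\in(0,\infty]$. As $N\to\infty$, $\log L$
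converges in distribution to $\normal(\mu,2\mu)$ under $\P_\lambda$, and to
$\normal(-\mu,2\mu)$ under $\P_0$.
\end{theorem}

\begin{remark}
For finite $\sigma$, a remark in the 2018 arXiv version of EKJ multiplies the
first term of $\mu$ by $1+\E[X^3]^2/\sigma^2$. Theorem~\ref{t:main} shows that
this factor should be omitted. As a check, for small $\lambda$ the second
moment $\E_{\P_0}L^2$ tends to
$(1-\lambda)^{-1/2}e^{-\lambda/2+\lambda/\sigma^2}=e^{2\mu}$, so Fatou's lemma
excludes any larger value of $\mu$.
\end{remark}

For the Rademacher prior, Theorem~\ref{t:main} is the theorem of
\citet{alr1987} on the Sherrington--Kirkpatrick (SK) model. \citet{cn1995}
reproved it by stochastic calculus, and \citet{dk2026} recently extended it
towards the critical temperature by the cavity method and Stein's method. For
more general priors, \citet{bm2018} and \citet{chl2026} obtain Gaussian limits
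from graph expansions, the latter also for non-Gaussian noise. Both rely on a
second moment condition that is not known to hold up to $\lambda_c$. For sparse
block models, \citet{mss2024} reach the weak recovery threshold by combining a
truncated second moment with small subgraph conditioning. We know of no proof
other than that of EKJ which reaches $\lambda_c$ for all the priors considered
here.

Several of our ingredients are borrowed. From EKJ we take the use of the
characteristic function under the planted law. We also take from them, and from
\citet{ek2018}, the idea of applying the interpolation of \citet{guerra2001} at
a fixed overlap with the spike, which builds on \citet{fp1995}. The comparison
for fractional moments is due to \citet{kahane1985}; it was developed for spin
glasses by \citet{talagrand2007}, and \citet{panchenko2007} controls overlaps
in that setting. Comparing one extra variable with a small change of
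temperature is the scheme of \citet{ass2003}. What appears to be new is the
choice of path that makes the two effects cancel, and the direct passage from
the $\RS$ condition to sub-Gaussian overlap tails.

\subsection{Consequences for strong and weak detection}
The smallest possible sum of the Type-I and Type-II errors is
$\mathsf{err}^*=\P_0(L>1)+\P_\lambda(L\le1)=\E_{\P_0}\min(L,1)$. We recover the
conclusions of EKJ on both sides of the threshold.

\begin{corollary}\label{c:detect}
If $0<\lambda<\lambda_c$, then $\P_\lambda$ and $\P_0$ are mutually contiguous,
$\mathsf{err}^*\to\mathsf{erfc}(\sqrt\mu/2)$, and
$D_\KL(\P_\lambda,\P_0)\to\mu$.
\end{corollary}
\begin{proof}
Under $\P_0$ the limit in law of $L$ is positive and has mean one, so Le Cam's
first lemma \citep[Lemma~6.4]{vdv1998} gives mutual contiguity. By
Theorem~\ref{t:main}, each of the two errors tends to
$\frac12\mathsf{erfc}(\sqrt\mu/2)$. The last claim is part of
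Theorem~\ref{t:cf} below.
\end{proof}

\begin{proposition}\label{p:above}
If $\lambda>\lambda_c$, there are $\theta\in(0,1)$ and $c,C>0$ such that
\[
\mathsf{err}^*\le\E_{\P_0}L^{1-\theta}=\E_{\P_\lambda}L^{-\theta}\le Ce^{-cN}.
\]
\end{proposition}
By Markov's inequality, $L$ is then exponentially large under $\P_\lambda$ and
exponentially small under $\P_0$, with probability tending to one. The proof is
at the end of Section~\ref{s:overlap}.

\section{Auxiliary models, replicas and Nishimori}\label{s:models}

Fix $\lambda>0$ and $N$. From now on $c$, $C$ and the constants in $O(\cdot)$
may depend on $P,\lambda,\sigma$ and on the argument $s$ of a characteristic
function. They do not depend on $N$ or on the parameters $n,\beta,k$ below.

\subsection{A two-parameter family}
For $0\le n\le N$ and $\beta\ge\lambda/N$, put
\[
\gamma=\frac\lambda N\Big(\frac1{\sigma^2}-\frac12\Big),\qquad
d(\beta)=\frac\beta2+\gamma\ \ge\ 0 .
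\]
In the model $\M(n,\beta)$ we draw $x^*\sim P^{\otimes n}$ and observe
\[
Y=\Phi(x^*)+W,\qquad
\Phi(x)=\Big(\big(\sqrt\beta\,x_ix_j\big)_{i<j\le n},\
\big(\sqrt{d(\beta)}\,x_i^2\big)_{i\le n}\Big),
\]
where $W$ is now a standard Gaussian vector. The diagonal strength $d(\beta)$
is chosen so that the kernel $\Gamma(x,x')=\Phi(x)\cdot\Phi(x')$ equals
$\frac\beta2(x\cdot x')^2+\gamma\sum_ix_i^2x_i'^2$. In particular,
\begin{equation}\label{kernel}
\Big|\Gamma(x,x')-\frac\beta2(x\cdot x')^2\Big|\le C
\qquad\text{for }x,x'\in[-B,B]^n .
\end{equation}
The LR of this model against pure noise is
\[
L=\int e^{Y\cdot\Phi(x)-\Gamma(x,x)/2}\,\rmd P^{\otimes n}(x).
\]
Since $d(\lambda/N)=\lambda/(N\sigma^2)$, the model $\M(N,\lambda/N)$ is
\eqref{model} with its diagonal divided by $\sigma$. When $\sigma=\infty$ its
diagonal is pure noise and does not enter $L$. At the other extreme,
$\M(0,\beta)$ has no observations and $L=1$.

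\subsection{The posterior and the Nishimori property}
In any of these models, $\E$ is the expectation under the planted law and
$\E_0$ the expectation under pure noise. The bracket $\langle\cdot\rangle$
averages over two independent samples $x,x'$ (\emph{replicas}) from the
posterior law of $x^*$ given $Y$. Given $Y$, the spike is itself a posterior
sample. Hence $(x,x')$ and $(x,x^*)$ have the same law under
$\E\langle\cdot\rangle$, which is the \emph{Nishimori property}. We also use
the change of measure $\E f(Y)=\E_0[Lf(Y)]$, and its special case
$\E L^{-1}=1$.

\section{Proof of the fluctuation theorem}\label{s:proof}

In this section and the next, $0<\lambda<\lambda_c$. Thus $\lambda<1$ by
Lemma~\ref{l:threshold}.

\subsection{The characteristic function under $\P_\lambda$}
Fix $s\in\R$, let $\ii^2=-1$, and put $\kappa=(\ii s-s^2)/2$. Then
$e^{2\kappa\mu}$ is the characteristic function of $\normal(\mu,2\mu)$ at $s$.

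\begin{theorem}\label{t:cf}
We have $\E_{\P_\lambda}e^{\ii s\log L}=e^{2\kappa\mu}+O(N^{-1/2})$ and
$D_\KL(\P_\lambda,\P_0)=\mu+O(N^{-1/2})$.
\end{theorem}

We join the empty model to $\M(N,\lambda/N)$ through the models
$\M(n,\beta_n)$, where
\begin{equation}\label{path}
\frac1{\beta_n}=\frac{N(1-\lambda)}{\lambda}+n,\qquad 0\le n\le N .
\end{equation}
Write $d_n=d(\beta_n)$. The definition gives $\beta_N=\lambda/N$, and
\begin{equation}\label{pathfacts}
\frac\lambda N\le\beta_n\le\frac CN,\qquad n\beta_n\le\lambda,\qquad
0\le d_n\le\frac CN,\qquad
\beta_{n-1}-\beta_n=(1+\beta_{n-1})\beta_n^2 .
\end{equation}
Let $\varphi_n=\E L^{\ii s}$ and $D_n=\E\log L$, both computed in
$\M(n,\beta_n)$.

\begin{proposition}\label{p:step}
For $1\le n\le N$,
\[
\varphi_n=e^{\kappa d_n}\varphi_{n-1}+O(N^{-3/2}),\qquad
D_n=D_{n-1}+\frac{d_n}2+O(N^{-3/2}).
\]
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{t:cf}]
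We have $\varphi_0=1$, $D_0=0$ and $|e^{\kappa d_n}|\le1$. Iterating the
proposition gives $\varphi_N=\exp(\kappa\sum_nd_n)+O(N^{-1/2})$ and
$D_N=\frac12\sum_nd_n+O(N^{-1/2})$. Comparing the harmonic sum with an integral,
\[
\sum_{n=1}^Nd_n=\frac12\sum_{n=1}^N\beta_n+N\gamma
=-\frac12\log(1-\lambda)-\frac\lambda2+\frac\lambda{\sigma^2}+O(N^{-1})
=2\mu+O(N^{-1}).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
Under $\P_\lambda$, apply Theorem~\ref{t:cf} and L\'evy's continuity theorem.
For the null, let $f$ be continuous with compact support and let
$G\sim\normal(\mu,2\mu)$. Then
\[
\E_{\P_0}f(\log L)=\E_{\P_\lambda}\big[f(\log L)e^{-\log L}\big]
\longrightarrow\E\big[f(G)e^{-G}\big]=\E f(G-2\mu).
\]
The limit is a probability law, so this is convergence in distribution.
\end{proof}

\subsection{Outline of the proof of Proposition~\ref{p:step}}
A weak extra observation changes the characteristic function in proportion to
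its conditional $\chi^2$-divergence. For one new variable this divergence is
about $d+\frac12\beta^2\langle(x\cdot x')^2\rangle$. For an increase of $\beta$
by $\delta$ it is about $\frac12\delta\langle(x\cdot x')^2\rangle$. The path
\eqref{path} has $\delta\approx\beta^2$, so the two overlap terms agree and only
$d$ survives in the difference. To bound the remainders we need one estimate.

\begin{theorem}\label{t:overlap}
Let $0<\lambda<\lambda_c$. In every model $\M(n,\beta)$ with
$n\beta\le\lambda$,
\[
\E\big\langle\exp\big(c\beta(x\cdot x')^2\big)\big\rangle\le C .
\]
\end{theorem}
For $n=N$ and $\beta=\lambda/N$, this contains the bound
$\E\langle(x\cdot x^*/N)^4\rangle\le C/N^2$ of EKJ.

\section{Proof of the one-step recursion}\label{s:step}

\subsection{A preliminary bound}
For a function $f$ on $\R^m$, let $U_\rho f(w)=\E f(\rho w+\sqrt{1-\rho^2}\,w')$,
where $w'$ is standard Gaussian. The inequality of \citet{nelson1973} states
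that $\|U_\rho f\|_q\le\|f\|_p$ in standard Gaussian measure whenever
$1<p\le q$ and $\rho^2\le(p-1)/(q-1)$.

\begin{lemma}\label{l:small}
Let $V,V'$ be i.i.d.\ bounded random vectors in $\R^m$, and let
$w\sim\normal(0,I_m)$. Put $\ell(w)=\E_Ve^{w\cdot V-|V|^2/2}$ and
$\chi(t)=\E e^{tV\cdot V'}-1$. Then
\[
\E_w\ell^{1+\ii s}=1+\kappa\chi(1)+O\big(\chi(2)^{3/2}\big),\qquad
\E_w[\ell\log\ell]=\tfrac12\chi(1)+O\big(\chi(2)^{3/2}\big),
\]
with constants that depend only on $s$.
\end{lemma}
\begin{proof}
Gaussian integration gives $\E_w\ell=1$ and $\E_w(\ell-1)^2=\chi(1)$. Let
$\tilde\ell$ be defined like $\ell$, with $\sqrt2\,V$ in place of $V$. Then
$\ell=U_{1/\sqrt2}\,\tilde\ell$, so Nelson's inequality yields
\[
\E_w|\ell-1|^3\le\big(\E_w(\tilde\ell-1)^2\big)^{3/2}=\chi(2)^{3/2}.
\]
It remains to substitute $u=\ell(w)$ in the expansions
\begin{align*}
u^{1+\ii s}&=1+(1+\ii s)(u-1)+\kappa(u-1)^2+O(|u-1|^3),\\
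u\log u&=(u-1)+\tfrac12(u-1)^2+O(|u-1|^3).
\end{align*}
These hold for all $u>0$. For $|u-1|\le\frac12$ they are Taylor's formula, and
otherwise every term is $O(|u-1|^3)$.
\end{proof}

\subsection{Two extensions of the same model}
\begin{proof}[Proof of Proposition~\ref{p:step}]
We work in the base model $\M(n-1,\beta_n)$, to which $L$ and
$\langle\cdot\rangle$ now refer. Set
\[
T=\beta_n\,x\cdot x',\qquad \varepsilon=N^{-3/2}+\langle|T|^3\rangle .
\]
By \eqref{pathfacts} and Theorem~\ref{t:overlap},
\begin{equation}\label{Tbounds}
|T|\le B^2,\qquad \E\langle T^2\rangle=O(N^{-1}),\qquad
\E\varepsilon=O(N^{-3/2}).
\end{equation}
Young's inequality gives $\langle|T|\rangle/N\le\varepsilon$, and Jensen's
gives $(N^{-1}+\langle T^2\rangle)^{3/2}=O(\varepsilon)$.

Suppose that we also observe $V(x^*,\xi)+w$. Here $V$ is a bounded function,
and $\xi\sim P$ and the standard Gaussian vector $w$ are independent of
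everything else. The joint LR is $L\ell$, where $\ell$ is the function of
Lemma~\ref{l:small} for the vector $V(x,\xi)$, with $x$ drawn from the
posterior given $Y$. By change of measure, the characteristic function and the
mean of the new log-LR are
\begin{equation}\label{extend}
\E_0(L\ell)^{1+\ii s}=\E\big[L^{\ii s}\,\E_w\ell^{1+\ii s}\big]
\qquad\text{and}\qquad
\E\log L+\E\,\E_w[\ell\log\ell].
\end{equation}
We make two choices of $V$. Below, $t\in\{1,2\}$.

\emph{Adding a variable.} Take $V=(\sqrt{\beta_n}\,\xi x,\ \sqrt{d_n}\,\xi^2)$.
This is a new column with its diagonal entry, so the extended model is
$\M(n,\beta_n)$. We have $V\cdot V'=\xi\xi'T+d_n\xi^2\xi'^2$, which is bounded.
Expand the exponential to second order and average over $\xi,\xi'$, using
$\E\xi=0$ and $\E\xi^2=1$. The remaining terms are
$O(|T|/N+N^{-2}+|T|^3)$, and therefore
\begin{equation}\label{chi1}
\chi(t)=t\,d_n+\frac{t^2}2\langle T^2\rangle+O(\varepsilon).
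\end{equation}

\emph{Raising the coupling.} Take
$V=\sqrt{\beta_{n-1}-\beta_n}\,\big((x_ix_j)_{i<j},(x_i^2/\sqrt2)_i\big)$.
Every entry is now observed twice with independent noise. Two such observations
with signal-to-noise ratios $a$ and $b$ enter the LR only through their
weighted sum, which is one observation with ratio $a+b$. So the new LR has the
same law as that of $\M(n-1,\beta_{n-1})$. By \eqref{pathfacts},
\[
V\cdot V'=\tfrac12(\beta_{n-1}-\beta_n)(x\cdot x')^2
=\tfrac12(1+\beta_{n-1})T^2 .
\]
Since $T$ is bounded and $\beta_{n-1}=O(1/N)$, it follows that
\begin{equation}\label{chi2}
\chi(t)=\frac t2\langle T^2\rangle+O(\varepsilon).
\end{equation}

In both cases $\chi(2)=O(N^{-1}+\langle T^2\rangle)$, so
$\chi(2)^{3/2}=O(\varepsilon)$. Let $\bar\varphi=\E L^{\ii s}$ and
$S=\frac12\E[L^{\ii s}\langle T^2\rangle]$. Lemma~\ref{l:small} and
\eqref{Tbounds}--\eqref{chi2} give
\begin{align*}
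\varphi_n&=\bar\varphi+\kappa S+\kappa d_n\bar\varphi+O(N^{-3/2}),\\
\varphi_{n-1}&=\bar\varphi+\kappa S+O(N^{-3/2}).
\end{align*}
Subtracting removes $S$. Moreover $S=O(1/N)$, so
$\bar\varphi=\varphi_{n-1}+O(1/N)$. As $d_n=O(1/N)$, we conclude that
\[
\varphi_n=(1+\kappa d_n)\varphi_{n-1}+O(N^{-3/2})
=e^{\kappa d_n}\varphi_{n-1}+O(N^{-3/2}).
\]
In the same way, $D_n$ and $D_{n-1}$ both equal
$\E\log L+\frac14\E\langle T^2\rangle+O(N^{-3/2})$, except that $D_n$ has the
additional term $d_n/2$.
\end{proof}

\section{Overlap tails}\label{s:overlap}

\subsection{Kahane's interpolation bound}
We include the proof of the form of Kahane's inequality that we need.

\begin{lemma}\label{l:kahane}
Let $\nu$ be a finite measure. For $j=0,1$ let $G_j(x)=W_j\cdot\Phi_j(x)$,
where $\Phi_j$ is a bounded measurable map into a Euclidean space and $W_j$ is
standard Gaussian. Let $\Gamma_j$ be the covariance of $G_j$, and put
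$Z_j=\int e^{G_j(x)-\Gamma_j(x,x)/2}\,\rmd\nu(x)$. If
$\Gamma_1\ge\Gamma_0-v$ pointwise for a constant $v\ge0$, then for
$0<\theta<1$,
\[
\E Z_1^\theta\le e^{\theta(1-\theta)v/2}\,\E Z_0^\theta .
\]
\end{lemma}
\begin{proof}
We may assume that $\nu\ne0$ and that $W_0,W_1$ are independent. Define $Z_t$
in the same way from the field $\sqrt t\,G_1+\sqrt{1-t}\,G_0$. Let
$\langle\cdot\rangle_t$ average over two independent samples from the
normalized integrand of $Z_t$. In Gaussian integration by parts, the
one-replica term cancels the derivative of the variance correction. For
$0<t<1$ we are left with
\[
\frac{\rmd}{\rmd t}\E Z_t^\theta
=-\frac{\theta(1-\theta)}2\,
\E\big[Z_t^\theta\,\langle\Gamma_1(x,x')-\Gamma_0(x,x')\rangle_t\big]
\le\frac{\theta(1-\theta)v}2\,\E Z_t^\theta .
\]
Integrate over $t$.
\end{proof}

\subsection{The scalar channel}
Recall that $y=\sqrt r\,X+z$.

\begin{lemma}\label{l:scalar}
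For $0\le r\le r_0$, $|\theta|\le1$ and either sign,
\[
\E\,p_r(\pm y)^\theta\le\exp\big(\theta\,\E\log p_r(\pm y)+C_0\theta^2r^2\big),
\]
where $C_0$ depends only on $B$ and $r_0$. Moreover
$\E\log p_r(\pm y)\le\psi(r)$.
\end{lemma}
\begin{proof}
The last claim is \eqref{gibbs} with $g(u)=p_r(\pm u)$. For the first, Jensen's
inequality and Hoeffding's lemma for the centered law $P$ give
\[
-\frac r2\le\log p_r(u)\le\min\Big\{\frac{B^2ru^2}2,\ B\sqrt r\,|u|\Big\}.
\]
Thus $h=\log p_r(\pm y)$ satisfies both $|h|\le C_1r(1+z^2)$ and
$|h|\le C_1(1+|z|)$, with $C_1=C_1(B,r_0)$. Hence $\E[h^2e^{|h|}]\le C_0r^2$.
Now take expectations in $e^{\theta h}\le1+\theta h+\theta^2h^2e^{|h|}$ and use
$1+a\le e^a$.
\end{proof}

\subsection{A fractional moment at fixed overlap}
\begin{proof}[Proof of Theorem~\ref{t:overlap}]
For each integer $k$ with $|k|\le\sqrt\beta\,nB^2$, define
\[
A_k=\big\{x:|\sqrt\beta\,x\cdot x^*-k|\le1\big\},\qquad
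L_k=\int_{A_k}e^{W\cdot\Phi(x)-\Gamma(x,x)/2+\Gamma(x,x^*)}\,
\rmd P^{\otimes n}(x).
\]
These sets cover $[-B,B]^n$, and $\langle\indi_{A_k}\rangle=L_k/L$. Fix $k$,
let $\pm$ be its sign, and put $r=|k|\sqrt\beta$. Since $n\beta\le\lambda<1$,
we have $r\le B^2$ and $nr^2\le\lambda k^2$.

We replace the parabola in \eqref{kernel} by its tangent lines. The identity
$\frac12u^2=au-\frac12a^2+\frac12(u-a)^2$, with $a=k$ and then $a=|k|$, gives
\begin{align}
\Gamma(x,x^*)&\le\pm r\,x\cdot x^*-\tfrac12k^2+C
&&\text{for }x\in A_k,\label{up}\\
\Gamma(x,x')&\ge r\,x\cdot x'-\tfrac12k^2-C
&&\text{for all }x,x'.\label{down}
\end{align}
Condition on $x^*$ and insert \eqref{up} into $L_k$. By \eqref{down}, we may
apply Lemma~\ref{l:kahane} with
\[
\rmd\nu=\indi_{A_k}e^{\pm r\,x\cdot x^*}\rmd P^{\otimes n},\qquad
G_1(x)=W\cdot\Phi(x),\qquad G_0(x)=\sqrt r\sum_{i}z_ix_i,\qquad
v=\tfrac12k^2+C,
\]
where the $z_i$ are independent standard Gaussians. Dropping the indicator
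gives $Z_0\le\prod_ip_r(z_i\pm\sqrt r\,x_i^*)$. Once we average over $x^*$, the
factors are i.i.d.\ copies of $p_r(\pm y)$. So for $0<\theta<1$,
\[
\E L_k^\theta\le Ce^{-\theta k^2/2}\,e^{\theta k^2/4}\,
\big(\E\,p_r(\pm y)^\theta\big)^n .
\]
By Lemmas~\ref{l:scalar} and~\ref{l:threshold}, the last factor is at most
$\exp\{nr^2(\theta/(4\lambda')+C_0\theta^2)\}$. Using $nr^2\le\lambda k^2$, we
obtain
\[
\E L_k^\theta\le
C\exp\Big\{-\frac{\theta k^2}4\Big(1-\frac\lambda{\lambda'}
-4C_0\lambda\theta\Big)\Big\}.
\]
Since $\lambda<\lambda'$, we can fix $\theta$ so small that the right side is
at most $Ce^{-2c_1k^2}$ with $c_1>0$.

Finally, $L_k/L\le1$ and $\E L^{-\theta}\le(\E L^{-1})^\theta=1$. By the
Cauchy--Schwarz inequality,
\[
\E\langle\indi_{A_k}\rangle\le\E(L_k/L)^{\theta/2}
\le\big(\E L_k^\theta\big)^{1/2}\big(\E L^{-\theta}\big)^{1/2}
\le Ce^{-c_1k^2}.
\]
On $A_k$ we have $\beta(x\cdot x^*)^2\le(|k|+1)^2$. Summing over $k$ bounds
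$\E\langle\exp(c\beta(x\cdot x^*)^2)\rangle$ for $c=c_1/2$. The Nishimori
property replaces $x^*$ by $x'$.
\end{proof}

This completes the proof of Theorem~\ref{t:main}. The same two lemmas handle
the other side of the threshold.

\begin{proof}[Proof of Proposition~\ref{p:above}]
The first inequality is $\min(L,1)\le L^{1-\theta}$, and the equality is a
change of measure. Since $\phi_\RS(\lambda)>0$, we can fix $r$ with
$\psi(r)>r^2/(4\lambda)$. In $\M(N,\lambda/N)$, \eqref{kernel} gives
$\Gamma(x,x')\ge r\,x\cdot x'-v$ with $v=Nr^2/(2\lambda)+C$. Apply
Lemma~\ref{l:kahane} with exponent $1-\theta$, with $\nu=P^{\otimes N}$, and
with $G_0,G_1$ as above. Because $\E\,p_r(z)^{1-\theta}=\E\,p_r(y)^{-\theta}$,
Lemma~\ref{l:scalar} yields
\[
\E_{\P_0}L^{1-\theta}\le e^{\theta v/2}\big(\E\,p_r(y)^{-\theta}\big)^N
\le C\exp\Big\{-\theta N\Big(\psi(r)-\frac{r^2}{4\lambda}
-C_0\theta r^2\Big)\Big\}.
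\]
The expression in parentheses is positive for small $\theta$.
\end{proof}

\section{Conclusion}
The proof separates the two features of the theorem. The limiting mean and
variance come from the harmonic sum along the path \eqref{path}, which exists
for all $\lambda<1$ and does not depend on the prior. The threshold $\lambda_c$
enters through the overlap bound, where it is the condition for a fractional
moment to decay. The argument does not cover $\lambda=\lambda_c$, since the
exponent $\theta$ has to shrink as $\lambda$ approaches the threshold.

\end{document}
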